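\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\T{{\bf T}}
\def\Lm{{\Lambda}}
\def\Om{{\Omega}}
\def\lm{{\lambda}}
\def\sg{{\sigma}}
\def\ga{{\gamma}}
\def\Nn{{\cal N}}
\def\K{{\cal K}}
\def\P{{\cal P}}
\def\ol{\overline}
\def\crit{{\rm cr}}
\def\im{{\rm im}\,}
\def\hb{\hfill$\blacksquare$}

\title{A growth dichotomy and exact Morse relations for closed geodesics on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $M$ be a compact simply connected manifold with the integral cohomology ring of a rank one symmetric space. We prove that a bumpy Finsler metric on $M$ either has finitely many prime closed geodesics, or has so many that the reciprocals of their lengths have infinite sum. We also prove that for every Finsler metric, bumpy or not, with finitely many prime closed geodesics on a compact simply connected manifold, the Morse-type numbers exceed the equivariant Betti numbers by one and the same integer in all degrees $k\ge\dim M$. In the bumpy case this yields an exact counting formula, whose first term is the number of closed geodesics in Katok's examples. Nothing is assumed about curvature, Morse indices or stability.}
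\end{abstract}

\section{Introduction and main results}

Let $(M,F)$ be a compact Finsler manifold, possibly irreversible. The iterates of a closed geodesic $c:\R/\Z\to M$ are the curves $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not an iterate of a shorter one. Prime closed geodesics are {\it distinct} unless they differ by a shift of the parameter, and $\Nn(M,F)$ denotes their number. We write $L(c)$, $i(c)$ and $\hat i(c)=\lim i(c^m)/m$ for the length, the Morse index and the mean index. The closed geodesic $c$ is {\it elliptic} if the spectrum of its linearized Poincar\'e map lies on the unit circle. The metric is {\it bumpy} if this spectrum omits $1$ for all closed geodesics, iterates included.

Suppose that $M$ is simply connected. By the theorems of Gromoll and Meyer \cite{GM69} and of Vigu\'e-Poirrier and Sullivan \cite{VS76}, $\Nn(M,F)$ can be finite only if
\begin{equation} H^*(M;\Q)\cong\Q[x]/(x^{n+1}),\qquad \deg x=d\ge2,\quad n\ge1. \label{1.1}\end{equation}
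Here $\dim M=dn$, and $n=1$ when $d$ is odd. Katok \cite{Kat73} found metrics on the rank one symmetric spaces (cf. also \cite{Zil82}) for which $\Nn(M,F)$ equals
$$ \K(d,n)=\frac{dn(n+1)}{2}\quad(d\ \mbox{even}),\qquad \K(d,1)=d+1\quad(d\ \mbox{odd}). $$
Anosov \cite{Ano74} conjectured that on spheres no metric has fewer. Duan, Long and Wang proposed a stronger statement.

\medskip

{\bf Conjecture A.} (cf. \cite{DLW16}, \cite{DX23}) {\it If $M$ satisfies (\ref{1.1}), then $\Nn(M,F)$ is $\K(d,n)$ or $+\infty$. In the first case all closed geodesics are irrationally elliptic.}

\medskip

On $S^2$ the count is known, by \cite{BL10} and \cite{CHHL23}. In higher dimensions it has been studied under additional hypotheses. The lower bound was proved in \cite{DLW16} for bumpy metrics without closed geodesics of very low index. Duan and Xie \cite{DX23} proved the count for bumpy metrics all of whose closed geodesics are elliptic. Their hypothesis makes all indices have the same parity, so that the Morse inequalities are equalities. Abreu and Macarini \cite{AM} treated this parity condition on prequantization bundles. For Reeb flows on star-shaped hypersurfaces, \c{C}ineli, Ginzburg and G\"urel \cite{CGG24}, \cite{CGG26} obtained strong results under dynamical convexity.

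One also wants to know how many closed geodesics there are when there are infinitely many. The estimates of Gromov \cite{Gro78} and of Ballmann and Ziller \cite{BZ82} rely on growth of the Betti numbers of the loop space, and these are bounded for rank one symmetric spaces. Hingston obtained growth like that of the prime numbers when all closed geodesics are hyperbolic \cite{Hin84}, and for Riemannian metrics on $S^2$ \cite{Hin93}.

This paper treats both alternatives of Conjecture A with no hypothesis on curvature, indices or stability. The first result says that an infinite set of closed geodesics cannot be sparse. All sums over $c$ run over the distinct prime closed geodesics.

\medskip

{\bf Theorem 1.1.} {\it Let $M$ be a compact simply connected manifold with $H^*(M;\Z)\cong\Z[x]/(x^{n+1})$, for example a simply connected rank one symmetric space. For every bumpy Finsler metric $F$ on $M$,}
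$$ \mbox{\it either}\qquad \Nn(M,F)<+\infty\qquad\mbox{\it or}\qquad \sum_c\frac1{L(c)}=+\infty. $$

In the second case, for each $\epsilon>0$ the number of prime closed geodesics of length at most $t$ exceeds $t/(\log t)^{1+\epsilon}$ for arbitrarily large $t$. A version for degenerate metrics is Claim 4 in Section 4.

For the finite case, let $\Lm$ be the free loop space and $\Lm^0$ the set of constant loops. Put $b_k=\dim H_k(\Lm/S^1,\Lm^0/S^1;\Q)$, and let $M_k$ be the $k$-th Morse-type number, defined in (\ref{2.1}) below. For a bumpy metric, $M_k$ counts the iterates $c^m$ with $i(c^m)=k$ and $i(c^m)-i(c)$ even. Morse theory gives $M_k\ge b_k$.

\medskip

{\bf Theorem 1.2.} {\it Let $F$ be any Finsler metric with $\Nn(M,F)<+\infty$ on a compact simply connected manifold $M$ of dimension at least two. Then all $M_k$ are finite, and there is an integer $\delta\ge0$ such that
$$ M_k=b_k+\delta\qquad\mbox{for all}\ \ k\ge\dim M. $$
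If $\delta=0$, then $M_k=b_k$ for all $k\ge0$.}

\medskip

Thus equality in one Morse inequality of degree at least $\dim M$ implies equality in all of them. Two different values of $M_k-b_k$ in that range force infinitely many closed geodesics.

Following \cite{Rad89}, put $|\ga_c|=1$ if $i(c^2)-i(c)$ is even and $|\ga_c|=\frac12$ otherwise. Let $\Nn_1(M,F)$ be the number of prime closed geodesics with $|\ga_c|=1$. Set $D=d(n+1)-2$, and let $B=\frac{dn(n+1)}{2D}$ for even $d$ and $B=\frac{d+1}{2d-2}$ for odd $d$.

\medskip

{\bf Theorem 1.3.} {\it If the metric in Theorem 1.2 is bumpy, then
\begin{equation} \Nn_1(M,F)=\K(d,n)+(2dn-1)\,\delta-2\sum_{k=0}^{dn-1}(M_k-b_k), \label{1.2}\end{equation}
and, with congruences taken modulo $2$,}
\begin{equation} \sum_{i(c)\equiv d-1}\frac{|\ga_c|}{\hat i(c)}=B+\frac\delta2,\qquad\quad \sum_{i(c)\equiv d}\frac{|\ga_c|}{\hat i(c)}=\frac\delta2. \label{1.3}\end{equation}

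Rademacher's mean index identity \cite{Rad89} is the difference of the two equations in (\ref{1.3}). Since $b_k=0$ for $k\equiv d$, the three theorems have the following immediate consequence.

\medskip

{\bf Corollary 1.4.} {\it Let $(M,F)$ be as in Theorem 1.1. Suppose that a single integer $k\ge dn$ with $k\equiv d$ (mod $2$) is not the index of any closed geodesic, prime or iterated. Then either $\Nn(M,F)$ is finite and $\Nn_1(M,F)=\K(d,n)$, or $\sum_c1/L(c)=+\infty$.}

\medskip

If all closed geodesics are elliptic, then every such $k$ is omitted and $\Nn_1=\Nn$ (cf. Claim 1 of \cite{DX23}). So Theorems 1.2 and 1.3 contain the theorem of \cite{DX23}. We do not prove Conjecture A itself. In particular we do not know whether $\delta$ can be positive, and in that case we do not obtain Anosov's lower bound.

The proofs use coefficients in $\F_p$. We count the homology classes of one parity which are present below length $t$ and vanish later. This number does not decrease when $t$ is replaced by $pt$, and it is bounded if $\sum_c1/L(c)$ converges. It is therefore maximal on arbitrarily long intervals. On most of such an interval, equivariant critical modules cannot cancel one another. The theorems follow by recurrence and a variance estimate.

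The idea of playing Smith theory against a bound on the lifetime of homology classes is due to Shelukhin \cite{She22}. It was applied to Reeb flows in \cite{CGG24}, where dynamical convexity determines the maximum in question. Here the maximum remains unknown. Equality in a Smith-type inequality is also used in the recent work on Riemannian metrics of OpenAI \cite{OAI26} and of Chen, Deng and Zhang \cite{CDZ26}, where reversal of loops is essential. Our lifetime bound, Proposition 3.3, adapts their cutting argument.

Section 2 recalls the critical point theory and the iteration of indices. Section 3 studies the homology of sublevel sets. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5. We write $\N$ and $\N_0$ for the positive and the non-negative integers, and $[a]$ and $\{a\}$ for the integer and the fractional part of $a$.

\section{Critical modules and index iteration}
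\subsection{Critical modules and bars}

The group $G=S^1$ acts on the space $\Lm$ of $H^1$-loops. For a path $\ga$ on $[0,1]$ put
$$ \ell(\ga)=\Big(\int_0^1F(\ga,\dot\ga)^2dt\Big)^{1/2}, $$
so that $\ell(c)=L(c)$ for a closed geodesic $c$. Let $\Om\subset\Lm$ consist of the loops based at a point $o$. For $t>0$, let $\Lm^t$ and $\Om^t$ be the subsets where $\ell<t$. They deform onto manifolds of broken geodesics of dimension at most $\sg_0(t+1)$, for a constant $\sg_0$. Hence the {\it slope} $\sg(c)=\hat i(c)/L(c)$ lies in $[0,\sg_0]$.

Homology has coefficients in a field, and $H^G_*$ is the homology of the Borel construction. For a $G$-space or $G$-pair $X$ there is the Gysin sequence
$$ \cdots\to H_j(X)\xrightarrow{\,e\,}H^G_j(X)\xrightarrow{\,u\,}H^G_{j-2}(X)\xrightarrow{\,\tau\,}H_{j-1}(X)\to\cdots. $$
We put $\Delta=\tau e$. This operator has degree one, and $\im\Delta\subset\im\tau=\ker e\subset\ker\Delta$.

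Assume in this section that there are finitely many closed geodesics below each length. For a closed geodesic $c$ of length $a$, let $C_*(c)$ and $C^G_*(c)$ be the ordinary and the equivariant homology of $(\Lm^a\cup G\cdot c,\Lm^a)$. Let $\ol C_*(c)$ be $C_*^G(c)$ with rational coefficients, and define
\begin{equation} M_k(c)=\sum_{m\ge1}\dim\ol C_k(c^m),\qquad M_k=\sum_cM_k(c). \label{2.1}\end{equation}
A prime closed geodesic $c$ is {\it visible} if $\ol C_*(c^m)\ne0$ for some $m$.

\medskip

{\bf Proposition 2.1.} (cf. \cite{GM69}, Sections 6 and 7 of \cite{Rad92}, and Section 3 of \cite{BL10}) {\it Let $c$ be a prime closed geodesic.

(i) $\dim C_*(c^m)$ is bounded independently of $m$ and of the field, and $C_*(c^m)$ has Euler characteristic zero. Moreover $C_j(c^m)=0$ if $|j-m\hat i(c)|>dn$, and $\ol C_j(c^m)=0$ if $|j-m\hat i(c)|>dn-1$.

(ii) For all but finitely many primes $p$ the following holds over $\F_p$. If $p\nmid m$, then $u=0$ on $C^G_*(c^m)$, and $\dim C^G_j(c^m)=\dim\ol C_j(c^m)$ for all $j$.

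(iii) There is an even $q(c)\in\N$ such that, for each $j$, the number $\dim\ol C_{i(c^m)+j}(c^m)$ is $q(c)$-periodic in $m$.

(iv) If $F$ is bumpy, then $\ol C_*(c^m)$ is $\Q$ in degree $i(c^m)$ when $i(c^m)-i(c)$ is even, and is zero otherwise. Over $\F_2$ we have $\dim C_*(c^m)=2$ for every $m$.}

\medskip

We explain the dependence on the field. Up to a shift, the integral local homology of a slice at $c^m$ is that of a characteristic manifold. It is finitely generated, and only finitely many such groups occur for a given $c$. The group $C_*(c^m)$ is obtained from it by a Wang sequence. The group $C^G_*(c^m)$ is the $\Z_m$-equivariant local homology of the slice, which reduces to coinvariants when $m$ is invertible. This gives (ii) for all $p$ which do not occur as torsion. The degree bounds in (i) come from the iteration inequalities (cf. Chapter 10 of \cite{Lon02}).

In each degree, the family $H_*(\Lm^t)$, $t>0$, is a direct sum of one-dimensional families supported on intervals $(a,b]$ or $(a,\infty)$. We call these the {\it finite} and the {\it infinite bars}. Count a left endpoint in the degree of its bar, and a right endpoint one degree higher. Then the endpoints at a level $a>0$ correspond to a basis of the sum of the groups $C_*(c^m)$ with $L(c^m)=a$. A basis of $H_*(\Lm^r,\Lm^s)$ corresponds to the endpoints in $[s,r)$ whose bars have no second endpoint in $[s,r)$. The same statements hold for $H^G_*$ and $C^G_*$. The finite bars containing $t$ give bases of
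$$ K(t)=\ker\big(H_*(\Lm^t)\to H_*(\Lm)\big),\qquad K^G(t)=\ker\big(H^G_*(\Lm^t)\to H^G_*(\Lm)\big). $$

\subsection{Common index jumps}

By Theorem 8.3.1 of \cite{Lon02} (cf. Theorem 2.5 of \cite{DX23}), for each prime closed geodesic $c$ there are irrational numbers $\theta_1,\dots,\theta_r$, with $r\ge0$, such that
\begin{equation} i(c^m)=m\hat i(c)+\sum_{j=1}^r\big(1-2\{m\theta_j\}\big)+f_c(m). \label{2.2}\end{equation}
The function $f_c$ is periodic, and it vanishes if $F$ is bumpy. We take $q(c)$ to be a multiple of its period. We need the following form of the common index jump theorem.

\medskip

{\bf Lemma 2.2.} (cf. \cite{LZ02}, \cite{DLW16}) {\it Fix $\bar m\in\N$ and finitely many prime closed geodesics of positive mean index. There is an infinite set of numbers $N\in D\N$, with bounded gaps, for which each of these geodesics $c$ admits $m_c\in q(c)\N$ with $m_c>\bar m$, $|m_c\hat i(c)-N|<\frac12$ and
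$$ i(c^{m_c+m})=N+i(c^m),\qquad 1\le m\le\bar m. $$
If $F$ is bumpy, then also $i(c^{m_c-m})=N-i(c^m)$ for these $m$.}

\medskip

{\bf Proof.} Consider the large $N\in D\N$ for which all the numbers $N/(q(c)\hat i(c))$ and $N\theta_j/\hat i(c)$ are very close to integers. These are return times of a rotation of a torus, so they have bounded gaps. Let $m_c$ be the multiple of $q(c)$ nearest to $N/\hat i(c)$. Then each $m_c\theta_j$ is close to an integer. By (\ref{2.2}), the two sides of each asserted equation are integers which differ by less than one. \hb

\medskip

Given $k_0$, Proposition 2.1 (i) and (iii) show that for large $\bar m$ these $N$ satisfy
\begin{equation} M_{N+k}(c)\ge M_k(c)\ \ \mbox{for}\ 0\le k\le k_0,\qquad\mbox{with equality if}\ k\ge dn. \label{2.3}\end{equation}
Indeed, the iterates $c^m$ with $m\le m_c$ contribute only to degrees below $N+dn$.

\section{Homology of the sublevel sets}

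Let $M$ be compact and simply connected and satisfy (\ref{1.1}). Call a prime $p$ {\it admissible} if $H^*(M;\F_p)\cong\F_p[x]/(x^{n+1})$ with $\deg x=d$. All but finitely many primes are admissible, and in Theorem 1.1 all primes are. Unless stated otherwise, coefficients are in $\F_p$ with $p$ admissible. A {\it constant} depends on $(M,F)$, but not on $p$.

\subsection{The free and the based loop space}

For odd $d$ put $W=\N$ and $j_w=w(d-1)$. For even $d$ put $W=\N\setminus(n+1)\N$ and $j_w=dw-2[\frac w{n+1}]-1$. Let $\beta_j=1$ if $j=j_w$ for some $w\in W$, and $\beta_j=0$ otherwise. Then $j_w\equiv d-1$ (mod $2$), $j_{w'}-j_w\ge w'-w$ for $w<w'$ in $W$, and $\beta_{j+D}=\beta_j$ for $j\ge1$.

\medskip

{\bf Lemma 3.1.} {\it (i) $\dim H_j(\Lm)\le2$ for all $j$, and $H_{>0}(\Lm)$ has a basis consisting of pairs of classes of consecutive degrees.

(ii) The map $e:H_j(\Lm)\to H_j^G(\Lm)$ is injective for $j\equiv d-1$ (mod $2$).

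(iii) If $p\nmid n+1$, the pairs have degrees $(j_w,j_w+1)$, $w\in W$. The operator $\Delta$ vanishes on the upper class of each pair. If $p\nmid w$, it maps the lower class to a nonzero multiple of the upper one.}

\medskip

{\bf Proof.} Take the normalized cochains of a reduced simplicial model of $M$. Divide by the acyclic ideal spanned by the cochains of degree above $dn$ and a complement of the cocycles in degree $dn$. A cocycle representing $x$ defines a quasi-isomorphism of associative algebras from $\F_p[x]/(x^{n+1})$ to this quotient. By Jones' theorem \cite{Jon87}, the Gysin sequence of $\Lm$ is therefore dual to the sequence relating the Hochschild and the negative cyclic homology of $\F_p[x]/(x^{n+1})$, and $\Delta$ is dual to Connes' operator. This sequence splits according to the weight $w$, the number of factors $x$. Weight zero gives the homology of a point.

The Hochschild homology is computed by the usual periodic resolution (cf. \cite{Lod92}). A weight $w\in W$ contributes one class in each of the degrees $j_w$ and $j_w+1$. The map $e$ is injective on the lower class, because the summand vanishes in smaller degrees. The Euler derivation acts on this summand by $w$, and this action is a commutator with Connes' operator (cf. Section 4.1 of \cite{Lod92}). Hence $\Delta\ne0$ on it when $p\nmid w$.

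There remain the weights $w=k(n+1)$, $k\ge1$, for even $d$. Over $\Z$ their Hochschild homology is a single group $\Z/(n+1)$. So they contribute nothing if $p\nmid n+1$, and a pair in degrees $kD$ and $kD+1$ otherwise. In the latter case Connes' operator vanishes on the pair, since the class of lower Hochschild degree is the reduction of an integral class. Thus $\Delta=0$ on this summand, and $e$ is injective on both classes. \hb

\medskip

The same computation applies over $\Q$. There the kernel of $H^G_j(\Lm)\to H_j(BG)$ has dimension $\beta_j$. The kernel of $H^G_*(\Lm^0)\to H_*(BG)$ lies in degrees of the parity of $d$, so it maps to zero in $H^G_*(\Lm)$. This recovers the formula (cf. \cite{Rad89})
\begin{equation} b_k=\beta_k+\#\{1\le i\le n\ |\ k-1-id\in2\N_0\}. \label{3.1}\end{equation}

Let $P$ be the contractible space of paths ending at $o$. Given $o'\ne o$, let $P'\subset P$ consist of the paths which do not start at $o'$.

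\medskip

{\bf Lemma 3.2.} {\it The Pontryagin algebra $H_*(\Om)$ has a basis $y_k=y_1^k$, $z_k=z_0y_1^k$, $k\in\N_0$, of degrees $kD$ and $kD+d-1$. If $n=1$, one can take $y_1=z_0^2$. If $n\ge2$, then $y_k$ is the cap product of $z_k$ with a class in $H^{d-1}(\Om)$. The image of $y_k$ in $H_*(P')$ is nonzero.}

\medskip

{\bf Proof.} By the quasi-isomorphism above, $H_*(\Om)$ is the Ext-algebra of $\F_p[x]/(x^{n+1})$. This gives the first two statements. It follows that $H_{kD+1-id}(\Om)=0$ for $1\le i\le n-1$. So no differential hits $y_k$ in the Serre spectral sequence of $P'\to M\setminus\{o'\}$, which proves the last statement.

Let $n\ge2$, and let $\zeta$ and $\eta_k$ be dual to $z_0$ and $y_k$. In the cohomology spectral sequence of $P\to M$, the differential on the $d$-th page sends $\zeta$ to a nonzero multiple of $x$. It kills $\eta_k$, by the vanishing just noted. So it is nonzero on $\zeta\eta_k$. Hence $\zeta\eta_k\ne0$, that is, $\zeta\cap z_k\ne0$. \hb

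\subsection{A bound on the finite bars}

For spheres of dimension at least three, part (ii) of the next result is the resonance theorem of Hingston and Rademacher \cite{HR13}. For other spaces cf. \cite{COS26}. Both parts appear in \cite{CDZ26}, following \cite{OAI26}, for Riemannian metrics on rank one symmetric spaces and $p=2$. We use their square of cuts, which builds on \cite{GH09}. We give the proof because we need irreversible metrics and uniformity in $p$.

\medskip

{\bf Proposition 3.3.} {\it There is a constant $C$, and for each admissible $p$ a number $\lm\in[1/\sg_0,C]$, such that the following holds for all $t>0$.

(i) Every class in $K(t)$ vanishes in $H_*(\Lm^{t+C})$.

(ii) The map $H_j(\Lm^t)\to H_j(\Lm)$ is zero if $\lm j>t+C$, and is onto if $\lm j<t-C$.}

\medskip

{\bf Proof.} We rescale restrictions of paths to $[0,1]$. The Cauchy--Schwarz inequality gives $\ell(\ga|_{[0,t]})+\ell(\ga|_{[t,1]})\le\ell(\ga)$. In a concatenation, written $*$, we give each piece $\ga_i$ a time proportional to $\ell(\ga_i)+1$. The result then has $\ell\le\sum(\ell(\ga_i)+1)$. Since $\ell^2$ is convex in the allotted times, passing from one allotment to another respects such bounds.

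\medskip

{\bf Step 1.} {\it Critical levels.}

For $v\in H_*(\Om)$ let $\crit(v)$ be the infimum of the $t$ for which $v$ comes from $\Om^t$. One compact subset of $\Om$ carries its homology up to degree $D$ for all coefficients. Cap products do not raise $\crit$. So Lemma 3.2 gives a constant $C_0$, which we take large, with
\begin{equation}\begin{gathered}
\crit(y_{k+l})\le\crit(y_k)+\crit(y_l)+C_0,\\
\crit(z_k)\le\crit(y_k)+C_0,\qquad \crit(y_{k+1})\le\crit(z_k)+C_0.
\end{gathered}\label{3.2}\end{equation}
Also, a nonzero class of degree $j$ has $\crit\ge j/\sg_0-1$.

\medskip

{\bf Step 2.} {\it A relation between four cuts.}

Put $Z^r=\{(\ga_1,\ga_2)\in\Om\times\Om\ |\ \ell(\ga_1)+\ell(\ga_2)<r\}$. Choose a diffeomorphism $f$ of $M$ near the identity with $o'=f(o)\ne o$. Let $V\subset M\times M$ be a thin tubular neighborhood of $\{(f(z),z)\,|\,z\in M\}$ which misses $(o,o)$. To each $(\alpha,\ga,s,t)\in\Om^b\times\Om^a\times[0,1]^2$ with $(\alpha(s),\ga(t))\in V$ assign
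$$ \big(\ga|_{[0,t]}*\alpha|_{[s,1]},\ \alpha|_{[0,s]}*\ga|_{[t,1]}\big)\in Z^{a+b+2C_0}, $$
where the gaps are closed by short arcs of a fixed Riemannian metric.

Let $y\in H_*(\Om^b)$ and $v\in H_*(\Om^a)$. Cap the class $y\times v\times[\partial[0,1]^2]$ with the pulled back Thom class of $V$, and apply this assignment. The result is zero, because the boundary of the square bounds. The condition $(\alpha(s),\ga(t))\in V$ fails at the corners, so the result is a sum of four classes, one for each side:
\begin{equation} w_1+w_2+w_3+w_4=0\quad\mbox{in}\ H_*(Z^{a+b+2C_0}). \label{3.3}\end{equation}
On each side one of the two loops passes near $o$. It is cut there into an initial and a final based loop, which we mark by one and two primes. Up to reparametrization, the sides $t=0$, $t=1$, $s=1$, $s=0$ give, in this order,
$$ (\alpha'',\alpha'*\ga),\qquad(\ga*\alpha'',\alpha'),\qquad(\ga',\alpha*\ga''),\qquad(\ga'*\alpha,\ga''). $$
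Let $\hat y\in H_*(Z^{b+C_0})$ be the class obtained from $y\times[0,1]$ by the same cap product and the map $(\alpha'',\alpha')$. Define $\hat v\in H_*(Z^{a+C_0})$ likewise with $(\ga',\ga'')$. Up to sign, $w_1$ and $w_2$ are images of $\hat y\times v$, while $w_3$ and $w_4$ are images of $y\times\hat v$.

\medskip

{\bf Step 3.} {\it The proposition for based loops.}

Fix $k$ and put $h=\crit(z_k)$. The cohomology class dual to $z_k$ vanishes on $\Om^h$, so it lifts to some $\xi\in H^*(\Om,\Om^h)$. For $0<r'\le\infty$ with $r'\ge r-h$ we have $Z^r\subset(\Om^h\times\Om)\cup(\Om\times\Om^{r'})$. Pass to homology relative to $\Om^h\times\Om$, use excision, and take the slant product with $\xi$. This defines
$$ T:H_*(Z^r)\to H_*\big((\Om,\Om^h)\times\Om^{r'}\big)\to H_{*-\deg\xi}(\Om^{r'}). $$
On classes carried by $\Om\times\Om^{r'}$ it is the ordinary slant product.

Take $b=h+2C_0$, and let $y\in H_*(\Om^b)$ represent $y_{k+1}$. Then $\deg\hat y=(k+1)D+1-dn=\deg\xi$, so $T\hat y\in H_0(\Om^{3C_0})$. We claim that its augmentation $\rho$ is nonzero. The paths $\alpha|_{[s,1]}$ define a class in $H_*(P,\Om)$ with boundary $\pm y_{k+1}$. By Lemma 3.2 its image in $H_*(P,P')\cong H_{*-dn}(\Om)$ is nonzero. Up to sign, $\rho$ is the value of $\xi$ on this image, which proves the claim.

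All loops in $\Om^{3C_0}$ can be contracted below a fixed level. Hence there is a constant $C_1\ge6C_0$ such that
\begin{equation} Tw_1=\pm\rho\,v\quad\mbox{in}\ H_*(\Om^{r'})\quad\mbox{for}\ r'\ge a+C_1. \label{3.4}\end{equation}
For these $r'$ we also have $Tw_4=0$. Indeed, $w_4$ is carried by $\Om\times\Om^{r'}$, and its first K\"unneth factors have degree at least $\deg y>\deg\xi$.

Suppose first that $v$ vanishes in $H_*(\Om)$. Choose the least $k$ with $h>a+C_0$, and put $r'=a+C_1$. By (\ref{3.2}), $h\le a+3C_0$. Then $Tw_3=0$, because $\ga'\in\Om^h$. The class $w_2$ is carried by $\Om\times\Om^{r'}$, and it vanishes there because $v$ vanishes in $\Om$. By (\ref{3.3}) and (\ref{3.4}), $v=0$ in $H_*(\Om^{a+C_1})$. This is (i) for $\Om$.

Next let $k$ be arbitrary, let $v$ represent $y_{k+1+l}$, and take $r'=\infty$. Now $Tw_2=0$ for degree reasons, so $\rho v=\pm y\cdot T\hat v$. Thus $T\hat v$ is a nonzero multiple of $y_l$, and $\crit(y_l)\le a+C_0-h$. Letting $a$ decrease to $\crit(y_{k+1+l})$ gives
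$$ \crit(y_{k+1})+\crit(y_l)\le\crit(y_{k+1+l})+2C_0. $$
Together with (\ref{3.2}), this shows that $\crit(y_k)$ is additive in $k$ up to a constant error. So it is within a constant of $\lm kD$ for some $\lm$, and the same is true of $\crit(z_k)$. Step 1 gives the bounds on $\lm$. This is (ii) for $\Om$.

\medskip

{\bf Step 4.} {\it Passage to free loops.}

By Step 3, for a suitable constant $C'$ the space $X=\Om$ has the two properties
\begin{equation}\begin{aligned}
H_j(X^t)&\to H_j(X^{t+C'})&&\mbox{is zero if}\ \lm j>t+C',\\
H_j(X,X^t)&\to H_j(X,X^{t+C'})&&\mbox{is zero if}\ \lm j<t-C'.
\end{aligned}\label{3.5}\end{equation}
Cover $M$ by finitely many small convex Riemannian balls. For open $U\subset M$ put $X_U=\{\ga\in\Lm\,|\,\ga(0)\in U\}$. If $U$ is a nonempty intersection of these balls, conjugation by paths to $o$ gives a homotopy equivalence $X_U\simeq\Om$. The maps and homotopies involved raise $\ell$ by at most a constant. So (\ref{3.5}) holds for $X_U$ with a larger $C'$.

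If (\ref{3.5}) holds over $U$, $U'$ and $U\cap U'$, then it holds over $U\cup U'$, again with a larger constant. Indeed, one increase of the level kills the Mayer--Vietoris boundary of a given class. The class then comes from $U$ and $U'$, and a second increase kills it. By induction, (\ref{3.5}) holds for $X=\Lm$.

Statement (ii) follows at once. A class of degree $j$ in $K(t)$ is killed by the first property if $\lm j>t+C'$. Otherwise write it as the boundary of a class in $H_{j+1}(\Lm,\Lm^t)$, and apply the second property at the level $t+2C'+\lm+1$. This proves (i). \hb

\subsection{A Smith-type inequality and its equality case}

Assume that there are finitely many closed geodesics below each length. Let $K_+(t)$ be the part of $K(t)$ in degrees congruent to $d-1$ modulo $2$, and $K_-(t)$ the remaining part. Define $K^G_\pm(t)$ likewise, and put
$$ \kappa(t)=\dim K_+(t). $$

{\bf Proposition 3.4.} {\it For all $t>0$ we have $\kappa(t)\ge\kappa(t/p)$. If equality holds, then $K^G(t)\subset u\,H^G_*(\Lm^t)$.}

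\medskip

{\bf Proof.} We first show that
\begin{equation} \dim K^G_j(t)\ge\kappa(t/p)\qquad\mbox{for all large}\ j\equiv d-1\ \ ({\rm mod}\ 2). \label{3.6}\end{equation}
The map $\ga\mapsto\ga^p$ identifies $\Lm$ with the fixed set $Y$ of $\Z_p\subset G$, and $\Lm^{t/p}$ with $Y^t=Y\cap\Lm^t$. Broken geodesics give a finite-dimensional $\Z_p$-manifold model of $\Lm^t$. Hence $H^{\Z_p}_j(\Lm^t,Y^t)=0$ for large $j$. The map $H^{\Z_p}_j\to H^G_j$ is onto, because it is induced by a circle bundle whose Euler class is divisible by $p$. So $H^G_j(Y^t)\cong H^G_j(\Lm^t)$ for large $j$.

If $\Z_p$ acts trivially on a $G$-space $X$, the natural composite
$$ H_*(X)\otimes H_{\rm even}(B\Z_p)\to H_*^{\Z_p}(X)\to H^G_*(X) $$
is an isomorphism. This follows by comparing the Serre spectral sequences, since $H_{\rm even}(B\Z_p)\cong H_*(BG)$. Therefore the kernel of $H^G_j(Y^t)\to H^G_j(Y)$ is $\bigoplus_{i\ge0}K_{j-2i}(t/p)$. For large $j$ it embeds in $K^G_j(t)$, which proves (\ref{3.6}).

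Let $S$ and $S'$ be the kernel and the cokernel of $u:K^G_+(t)\to K^G_+(t)$. By the Gysin sequence, an element of $S$ has the form $e(v)$ with $v\in H_*(\Lm^t)$. Lemma 3.1 (ii) shows that $v\in K_+(t)$. So $e$ maps $K_+(t)$ onto $S$. Its kernel on $K_+(t)$ contains $\tau K^G_-(t)$. Thus
$$ \kappa(t)\ge\dim S+\dim\tau K^G_-(t). $$
Now count dimensions for $u$ acting on the degrees at most $j$ of $K^G_+(t)$. This gives $\dim K^G_j(t)=\dim S_{\le j}-\dim S'_{\le j-2}$. Using (\ref{3.6}) and letting $j\to\infty$, we obtain
$$ \kappa(t)\ge\kappa(t/p)+\dim S'+\dim\tau K^G_-(t). $$
If $\kappa(t)=\kappa(t/p)$, then $K^G_+(t)=uK^G_+(t)$ and $K^G_-(t)\subset\ker\tau=\im u$. \hb

\section{Proof of Theorem 1.1}

In this section $M$ is compact and simply connected and satisfies (\ref{1.1}). The metric $F$ need not be bumpy. We make the following assumption.

\medskip

{\bf (SCG)} {\it The prime closed geodesics of $(M,F)$ satisfy $\sum_c1/L(c)<+\infty$.}

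\medskip

Then the number of prime closed geodesics of length at most $t$ is finite, and is $o(t)$. Let $I\subset(0,\infty)$ be a bounded interval of positive length, and let $\P$ be a finite set of prime closed geodesics. As $\nu\to\infty$,
\begin{equation} \#\{c^m\ |\ c\notin\P,\ L(c^m)\in p^\nu I\}\le|p^\nu I|\Big(\sum_{c\notin\P}\frac1{L(c)}+o(1)\Big). \label{4.1}\end{equation}

{\bf Claim 1.} {\it There is a constant $Q_1$ with $\dim K(t)\le Q_1$ for all $t>0$ and all admissible $p$.}

\medskip

Choose $\P$ such that the sum in (\ref{4.1}) is less than $1/(2C)$. Fix $p$ and $t_0$. The function $\kappa$ is constant on some interval $I=(t_0-\eta,t_0]$. By Proposition 3.4, $\kappa\ge\kappa(t_0)$ on $p^\nu I$. By (\ref{4.1}), for large $\nu$ some interval $[t,t+C)\subset p^\nu I$ contains only lengths of iterates of members of $\P$. Proposition 3.3 (i) gives
$$ \kappa(t_0)\le\kappa(t)\le\dim H_*(\Lm^{t+C},\Lm^t), $$
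and the right side is at most a constant by Proposition 2.1 (i).

It remains to bound $\dim K_-(t)$. The Euler characteristic of $\Lm^t$ equals that of $M$, by Proposition 2.1 (i). The image of $H_*(\Lm^t)$ in $H_*(\Lm)$ has bounded Euler characteristic, by Lemma 3.1 (i) and Proposition 3.3 (ii). So $|\dim K_+(t)-\dim K_-(t)|$ is at most a constant. This proves Claim 1.

\medskip

Put $A=dn+\sg_0C+3$. Let $\P$ be a finite set of prime closed geodesics. Let $p>n+1$ be an admissible prime for which Proposition 2.1 (ii) holds for all $c\in\P$. Put $\Sigma=\{\sg(c)\,|\,c\in\P\}\cup\{1/\lm\}$. We call an interval $[s,r)$ {\it clean} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] $\kappa(t)=\kappa(t/p)$ for all $t\in[s,r]$.
\item[(b)] Each closed geodesic with length in $[s,r)$ is some $c^m$ with $c\in\P$ and $p\nmid m$.
\item[(c)] $\lm j_w\notin[s,r]$ for all $w\in W$ divisible by $p$.
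\item[(d)] The {\it ranges} $[\sg s-A,\sg r+A]$, $\sg\in\Sigma$, are pairwise disjoint.
\end{itemize}

{\bf Claim 2.} {\it Let $R,\eta>0$. For every sufficiently large finite set $\P$ there are a prime $p$ as above and intervals $J_\nu$ with $|J_\nu|\to\infty$ and $\inf J_\nu\to\infty$ which have the following property. The set of $s\in J_\nu$ for which $[s,s+R)$ is not clean has measure at most $\eta|J_\nu|$.}

\medskip

For any admissible $p$, Claim 1 shows that $\kappa$ attains its maximum on some bounded interval $I$ of positive length, with $\inf I>0$. By Proposition 3.4 it is maximal on each $J_\nu=p^\nu I$. So for large $\nu$, conditions (a) and (d) hold for all $s\in J_\nu$ outside a set of bounded measure. By (\ref{4.1}), the proportion of $s\in J_\nu$ violating (b) is at most
$$ R\sum_{c\notin\P}\frac1{L(c)}+\frac Rp\sum_c\frac1{L(c)}+o(1). $$
The numbers $\lm j_w$ in (c) are at least $p/\sg_0$ apart. So the proportion violating (c) is at most $R\sg_0/p+o(1)$. Claim 2 follows by taking first $\P$, then $p$, and then $\nu$ large.

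\medskip

For a clean interval $[s,r)$, let $\mu_k$ be the sum of $\dim\ol C_k(c^m)$ over the closed geodesics with length in $[s,r)$. We call $[\sg s+A,\sg r-A]$ the {\it middle} of the range of $\sg$. It may be empty. Put $\beta^\sg_k=\beta_k$ if $\sg=1/\lm$, and $\beta_k^\sg=0$ otherwise.

\medskip

{\bf Claim 3.} {\it Let $[s,r)$ be clean. For $k$ in the middle of the range of $\sg$,
\begin{equation} \mu_k-\mu_{k-2}=\beta^\sg_k-\beta^\sg_{k-2}. \label{4.2}\end{equation}
Moreover, if $Q_\sg$ is the maximum of $\mu_k$ on the range of $\sg$, then $\sum_{\sg\in\Sigma}Q_\sg\le Q_2$. Here the constant $Q_2$ is independent of $\P$, $p$, $s$ and $r$.}

\medskip

Let $a\in[s,r)$ be a critical level and let $t$ be slightly larger. By (b) and Proposition 2.1 (ii), $u=0$ on $H^G_*(\Lm^t,\Lm^a)$. By (a) and Proposition 3.4, $K^G(t)$ lies in the image of $u$. So $K^G(t)$ maps to zero in this relative group, and hence comes from $H^G_*(\Lm^a)$. In other words, no finite equivariant bar begins at $a$. Thus no equivariant bar has both endpoints in $[s,r)$, and
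\begin{equation} \mu_k=\dim H^G_k(\Lm^r,\Lm^s)\qquad\mbox{for all}\ k. \label{4.3}\end{equation}

Now consider the ordinary homology $E_*=H_*(\Lm^r,\Lm^s)$. By Claim 1, at most $2Q_1$ of its basis elements come from finite bars. By Proposition 3.3 (i), the corresponding endpoints lie within $C$ of $s$ or $r$. Their degrees therefore lie within $dn+\sg_0C$ of $\sg s$ or $\sg r$, for some $\sg\in\Sigma$. By Proposition 3.3 (ii), the basis elements coming from infinite bars have degrees in the range of $1/\lm$.

Let $j$ be within distance $2$ of the nonempty middle of the range of $\sg$. If $\sg\ne1/\lm$, the preceding remarks and (d) give $E_j=0$. Suppose $\sg=1/\lm$. Then $r-s\ge C$, so a finite bar containing $r$ begins in $[s,r)$, and it cannot have degree $j$. Every infinite bar of degree $j$ begins in $[s,r)$. Hence the two maps
$$ E_j\longleftarrow H_j(\Lm^r)\longrightarrow H_j(\Lm) $$
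are isomorphisms. They commute with $\Delta$.

Let $k$ lie in the middle. In both cases, (c) and Lemma 3.1 (iii) show that $\ker\Delta=\im\Delta$ in $E_k$ and in $E_{k-1}$. They also show that $\Delta$ has rank $\beta^\sg_k$ on $E_k$ and rank $\beta^\sg_{k-2}$ on $E_{k-2}$. Recall that $\im\Delta\subset\im\tau=\ker e\subset\ker\Delta$. It follows that $e$ has rank $\beta^\sg_k$ on $E_k$, and that $\im\tau\subset E_{k-1}$ has dimension $\beta^\sg_{k-2}$. These are the dimensions of the kernel and the cokernel of
$$ u:H^G_k(\Lm^r,\Lm^s)\to H^G_{k-2}(\Lm^r,\Lm^s). $$
Together with (\ref{4.3}), this proves (\ref{4.2}).

For every $k$ the Gysin sequence gives $\mu_k-\mu_{k-2}\le\dim E_k$. Also $\mu_k=0$ in the two lowest degrees of each range. Use this inequality outside the middle and (\ref{4.2}) inside it. Then $Q_\sg$ is at most the dimension of $E_*$ in the degrees of the range outside the middle, plus one if $\sg=1/\lm$. By Lemma 3.1 (i), these bounds add up to at most $2Q_1+2(4A+2)+1$. This proves Claim 3.

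\medskip

{\bf Claim 4.} {\it Under (SCG), every visible prime closed geodesic has positive mean index. The lengths of the visible prime closed geodesics fall into finitely many classes modulo multiplication by positive rational numbers.}

\medskip

Suppose that $c$ is visible and $\hat i(c)=0$. By Proposition 2.1 (i) and (iii), $\sum_{k<dn}\mu_k$ then grows with the length of a clean interval. This contradicts Claims 2 and 3, and proves the first statement.

Fix $l>0$. Extend $k_c(m)=\dim\ol C_*(c^m)$ periodically to $m\in\Z$, and put
$$ g_c(t)=\sum_{t\le mL(c)<t+l}k_c(m),\qquad g_\P=\sum_{c\in\P}g_c. $$
We show that there is a constant $Q_3$, independent of $l$ and $\P$, such that
\begin{equation} |g_\P(t)-g_\P(t')|\le Q_3 \label{4.4}\end{equation}
whenever $[t,t+l)$ and $[t',t'+l)$ lie in the same clean interval.

By Proposition 2.1 (i), the contribution of the slope $\sg$ to $g_\P(t)$ differs from $\sum_{\sg t\le k<\sg(t+l)}\mu_k$ by at most a constant times $Q_\sg$. By (\ref{4.2}), $\mu_k$ is $D$-periodic on the middle of the range, and the middle omits at most $4A+2$ degrees. So this sum changes by at most a constant times $Q_\sg$ when $t$ is replaced by $t'$. Summing over $\sg$ gives (\ref{4.4}).

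Let $\T$ be the closure of the diagonal image of $\R$ in $\prod_c\R/q(c)L(c)\Z$, with its Haar probability measure. Each $g_c$ is a step function of one coordinate, and it is nonzero on a set of measure at most $l/L(c)$. Hence $g=\sum_cg_c$ is finite almost everywhere, and $g_\P\to g$ in measure as $\P$ increases.

Fix $v>0$ and apply Claim 2 with $R=l+v$. The linear flow on $\T$ is uniquely ergodic, so the intervals $J_\nu$ equidistribute. By (\ref{4.4}), the set of $\omega\in\T$ with $|g_\P(\omega)-g_\P(\omega+v)|>Q_3$ has measure at most $\eta$. Letting $\P$ increase and $\eta\to0$, we get
$$ |g(\omega)-g(\omega+v)|\le Q_3\qquad\mbox{for almost all}\ \omega. $$
The positive times are dense in $\T$, and translation is continuous in measure. So this holds for every $v\in\T$. By Fubini's theorem, $g$ is essentially bounded and its variance is at most $Q_3^2$.

For a class $\Gamma$ of prime closed geodesics with commensurable lengths put $g_\Gamma=\sum_{c\in\Gamma}g_c$. If $L(c)/L(c')$ is irrational, the corresponding coordinates on $\T$ are independent. By monotone convergence the functions $g_\Gamma$ are therefore pairwise uncorrelated, and their variances add up to that of $g$.

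The mean of $g_\Gamma$ is $l\rho_\Gamma$, where $\rho_\Gamma$ is finite and independent of $l$. It is positive if $\Gamma$ has a visible member. Since $g_\Gamma$ takes integer values, its variance is at least $\{l\rho_\Gamma\}(1-\{l\rho_\Gamma\})$. Thus
$$ \sum_\Gamma\{l\rho_\Gamma\}\big(1-\{l\rho_\Gamma\}\big)\le Q_3^2\qquad\mbox{for all}\ l>0. $$
Each term with $\rho_\Gamma>0$ is a periodic function of $l$ with mean $\frac16$. Averaging over $l$ shows that there are at most $6Q_3^2$ such terms. This proves Claim 4.

\medskip

{\bf End of the proof of Theorem 1.1.} Let $(M,F)$ be as in the theorem and assume (SCG). By Proposition 2.1 (iv), all prime closed geodesics are visible. In view of Claim 4 it suffices to show that each class $\Gamma$ is finite.

Take $p=2$, which is admissible. Any $h$ members of $\Gamma$ have iterates of a common length $a$. By Proposition 2.1 (iv), at least $2h$ bars of $H_*(\Lm^t;\F_2)$ have an endpoint at $a$. At most $2Q_1$ of them are finite, by Claim 1. The infinite ones have degrees $j$ with $|\lm j-a|\le C$, so there are at most $2(2\sg_0C+1)$ of them. Hence $h$ is bounded, and $\Nn(M,F)<+\infty$. \hb

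\section{Proofs of Theorems 1.2 and 1.3}

Assume now that $\Nn(M,F)<+\infty$. Then (\ref{1.1}) and (SCG) hold. Let $\P$ be the set of all prime closed geodesics. By Claim 4, those of mean index zero contribute nothing to the numbers $M_k$. So every $M_k$ is finite. Put $M^\sg_k=\sum_{\sg(c)=\sg}M_k(c)$.

\medskip

{\bf Proof of Theorem 1.2.} Fix $k\ge dn$. Apply Lemma 2.2 to the members of $\P$ of positive mean index, with $\bar m$ so large that (\ref{2.3}) holds for $k_0=k+2$. The resulting numbers $N$ have bounded gaps. The positive elements of $\Sigma$ are bounded away from zero, independently of $p$.

By Claim 2 we can therefore find a clean interval which is so long, and so far out, that the following holds. For each positive $\sg\in\Sigma$ there is such a number $N$ for which $N+k$ and $N+k+2$ lie in the middle of the range of $\sg$. In the middle we have $\mu_j=M^\sg_j$, by Proposition 2.1 (i). Hence (\ref{2.3}), (\ref{4.2}) and the periodicity of $\beta$ give
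$$ M^\sg_{k+2}-M^\sg_k=M^\sg_{N+k+2}-M^\sg_{N+k}=\beta^\sg_{k+2}-\beta^\sg_k. $$
Summing over $\sg$ and using (\ref{3.1}), we obtain
$$ M_{k+2}-b_{k+2}=M_k-b_k\qquad\mbox{for all}\ k\ge dn. $$

Let $\delta_0$ and $\delta_1$ be the values of this difference for even and for odd $k$. The Morse inequalities say that $M_k-b_k=r_k+r_{k+1}$ with integers $r_k\ge0$. For large $k$, the difference $r_{k+2}-r_k$ then equals $\delta_1-\delta_0$ if $k$ is even and $\delta_0-\delta_1$ if $k$ is odd. Since no $r_k$ is negative, $\delta_0=\delta_1$. Call this number $\delta$.

Suppose that $\delta=0$. Then $M_k=0$ for all large $k\equiv d$ (mod $2$). Since $N$ is even, the inequality in (\ref{2.3}) gives the same for every $k\equiv d$. So $r_k+r_{k+1}=0$ for these $k$, all $r_k$ vanish, and $M_k=b_k$ for all $k$. \hb

\medskip

{\bf Proof of Theorem 1.3.} All members of $\P$ are now visible, so they have positive mean index. Apply Lemma 2.2 with $\bar m$ and $N$ large. By Proposition 2.1 (i), only the iterates $c^{m_c\pm m}$ with $0\le m\le\bar m$ can contribute to degrees $N+k$ with $|k|<dn$.

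The parity of $i(c^m)$ depends only on that of $m$, and $m_c$ is even. So for $m\ge1$ the iterates $c^{m_c\pm m}$ contribute exactly when $c^m$ does, and they do so in the degrees $N\pm i(c^m)$. The iterate $c^{m_c}$ contributes exactly when $|\ga_c|=1$, and then its degree is within $dn-1$ of $N$. Hence
$$ \sum_{|k|<dn}M_{N+k}=\Nn_1(M,F)+2\sum_{k=0}^{dn-1}M_k. $$
By Theorem 1.2, the left side is $(2dn-1)\delta+\sum_{|k|<dn}b_{N+k}$. So (\ref{1.2}) reduces to
$$ \sum_{|k|<dn}b_{N+k}-2\sum_{k=0}^{dn-1}b_k=\K(d,n). $$

We evaluate the left side by (\ref{3.1}). For odd $d$, the terms $\beta$ contribute $3-2=1$ and the remaining terms contribute $d$. For even $d$, we have $\beta_N=0$ and $\beta_{N\pm k}=\beta_k$ for $0<k<dn$, so the terms $\beta$ cancel. The remaining terms contribute
$$ dn^2-2\sum_{i=1}^n\frac{d(n-i)}2=\frac{dn(n+1)}2. $$
This proves (\ref{1.2}).

Finally, the sequence $M_k(c)$ is supported in degrees of the parity of $i(c)$, and its mean value over $k\in\N$ is $|\ga_c|/\hat i(c)$. By (\ref{3.1}), the sequence $b_k$ is supported in degrees of the parity of $d-1$ and has mean value $B$. Averaging the identity $M_k=b_k+\delta$ over each parity gives (\ref{1.3}). \hb

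\end{document}
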